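\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of finite codimension stability]
{A short proof of finite codimension stability\\ of invariant surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Forni \cite{F25} proved by para-differential calculus that almost every invariant surface of the flat geodesic flow on a translation surface is stable with finite codimension. We give a short proof based on mollifiers, Taylor's formula and the implicit function theorem in Banach spaces, with explicit bounds for the loss of derivatives and for the codimension. From the theory of the cohomological equation \cite{F97}, \cite{F21} we use a single estimate.
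\end{abstract}

\maketitle

\section{Introduction}

The phase space of the geodesic flow on a translation surface is foliated by invariant copies of the surface, each carrying a translation flow. In genus one the system is completely integrable, and KAM theory shows that most of these tori survive a small perturbation of the Hamiltonian. In higher genus the system is only pseudo-integrable, and there are obstructions already in the linearized problem.

\smallskip
That problem is the cohomological equation for a translation flow. Forni \cite{F97}, \cite{F21} solved it in almost every direction, with a fixed loss of derivatives, for data in the kernel of finitely many invariant distributions. The number and the order of these distributions grow with the regularity required of the solution. They are therefore hard to control along a Nash--Moser iteration, whose high norms diverge.

\smallskip
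Non-linear results came first for the conjugacy problem. S.~Marmi, P.~Moussa and J.-C.~Yoccoz \cite{MMY12} described the local conjugacy class of a typical interval exchange by means of M.~Herman's Schwarzian derivative trick. Renormalization methods were developed by S.~Ghazouani \cite{Gh21}, by Ghazouani and C.~Ulcigrai \cite{GU23} and, for analytic maps, by N.~Goncharuk, I.~Gorbovickis and M.~Yampolsky \cite{GGY26}. The Hamiltonian problem was settled by Forni \cite{F25}, who carried over to translation surfaces the para-differential approach to KAM theory of T.~Alazard and C.~Shao \cite{AS23}. His is the only earlier proof known to us.

\medskip
In this paper we give an elementary derivation of Forni's theorem from the linear theory. Let $(M,\omega)$ be a compact connected translation surface of genus $g$, let $\Sigma=\{\omega=0\}$ and let $M^*=M\setminus\Sigma$. The translation structure identifies the phase space over $M^*$ with $M^*\times\R^2$. The geodesic flow has Hamiltonian $H_0(x,p)=|p|^2/2$, and on the surface $M_\xi=M\times\{\xi\}$ it is the translation flow generated by $X=\xi\cdot\nabla$.

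\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be any translation surface. For almost every direction, and every vector $\xi\ne0$ in that direction, the following holds with $s_0=45$.

Let $s>s_0$, let $B\subset\R^2$ be an open disc containing $\xi$ or the whole plane, and let $U$ be an open neighborhood of $\Sigma$ which is not dense in $M$. In the space of Hamiltonians
\[
H=H_0+f,\qquad f\in H^s(M\times B),\qquad f=0\ \text{ on }U\times B,
\]
there is a local $C^1$ submanifold $\mathcal H_s(\xi)$ through $H_0$, of codimension
\[
h_s\le 3s\,(2g+\#\Sigma),
\]
such that the flow of every $H\in\mathcal H_s(\xi)$ has an invariant surface $M^H_\xi$ of genus $g$ in the energy level $\{H=|\xi|^2/2\}$. For all $t\le s-28$, hence for all $t<s-s_0$, this surface is an $H^t(M)$-graph over $M_\xi$, and the flow on it is $H^t(M)$-conjugate to the translation flow on $M_\xi$.
\end{theorem}

This is \cite[Theorem 1.1]{F25} with explicit constants. (By intersecting with hyperplanes one can make $h_s$ equal to the integer part of its linear bound.) The proof also applies when the neighborhood $U$ is not fixed; see Remark~\ref{rem:U}.

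\smallskip
We write the invariance condition as a system $E(w)=0$ of three equations. We then build $w$ from the dyadic pieces $\Delta_j\eta$ of a new unknown $\eta$, applying Taylor's formula each time a piece is added. The result is an identity
\begin{equation}\label{eq:main}
E=X\eta+R(f,\eta)+\sum_{j\ge0}[\Delta_j\eta,S_jE],
\end{equation}
where the $S_j$ are smoothing operators and $[\cdot,\cdot]$ is a Lie bracket. The remainder $R$ has seven more derivatives than $\eta$, which makes up for the loss in inverting $X$. The ordinary implicit function theorem therefore solves $X\eta+R=0$ modulo finitely many obstructions. When these vanish, \eqref{eq:main} says that $E$ is fixed by a small linear operator, so $E=0$.

\smallskip
The plan of separating a smoother remainder goes back to L.~H\"ormander \cite{Ho90}. Its use for conjugacy problems, including the last step above, is due to Alazard and Shao \cite{AS23}, and its combination with distributional obstructions to Forni \cite{F25}. The telescoping sum is Y.~Meyer's \cite{Me81}, the change of unknown is a form of S.~Alinhac's ``good unknown'' \cite{Al89}, and the equations $E=0$ express Kolmogorov's normal form \cite{Ko54} (see also \cite{Fe10}). Invariant distributions are counted by the method of basic currents of \cite{F02}.

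\smallskip
What we add are two simplifications of \cite{F25}. First, no para-differential calculus has to be set up on the singular surface. We need no composition or para-linearization theorem, and no commutation of $S_j$ with $X$, so the cone points are handled by a cut-off. Second, our surfaces are Lagrangian by construction. This removes the $4\times4$ moving frame, the Lagrangian defect and the additional cohomological equation that controls it. The linearization becomes a one-line formula, and the independence of the obstructions can be read from it.

\section{Function spaces and smoothing operators}

Derivatives on $M^*$ are taken in translation charts. Let $\rho(x)$ be the flat distance from $x$ to $\Sigma$ (infinite if $\Sigma$ is empty). For $y\in\R^2$ with $|y|<\rho(x)$, we write $x+y$ for the endpoint of the straight segment from $x$ with displacement $y$. The map $y\mapsto x+y$ is a local translation, so local computations are Euclidean.

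Let $C^m$ be the space of functions on $M^*$, scalar or vector valued, with bounded continuous derivatives up to order $m$. Let $\|\cdot\|_m$ be its norm and let $C^m_0$ be the closure of $C_c^\infty(M^*)$ in it. Taylor's formula along a shortest segment to $\Sigma$ gives
\begin{equation}\label{eq:flat}
|D^iu(x)|\le C\rho(x)^{m-i}\|u\|_m\qquad(u\in C^m_0,\ i\le m).
\end{equation}
Throughout, $k\ge42$ is a fixed integer, which will be the regularity of the perturbation. Constants $C$ may depend on $(M,\omega)$, $\xi$, $k$ and the orders of differentiation, but never on the scale $j$.

\begin{lemma}\label{lem:smooth}
There are linear operators $S_j:C^0_0\to C_c^\infty(M^*)$, $j\ge0$, with $S_0=0$, such that for $m\le k$ and $u\in C^m_0$,
\begin{align}
\|S_ju\|_i&\le C\,2^{j(i-m)}\|u\|_m\qquad(i\ge m),\label{eq:S1}\\
\|u-S_ju\|_i&\le C\,2^{j(i-m)}\|u\|_m\qquad(i\le m).\label{eq:S2}
\end{align}
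\end{lemma}

\begin{proof}
Let $j\geq1$ and $\varepsilon=2^{-j}\delta$, where $\delta>0$ is so small that $\{\rho<3\delta\}$ is a disjoint union of cones. Let $\theta_j=\theta(\rho/\varepsilon)$, where $\theta$ is smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty]$. Since $|D^i\theta_j|\le C2^{ij}$, the Leibniz rule and \eqref{eq:flat} give
\[
\|u-\theta_ju\|_i\le C\,2^{j(i-m)}\|u\|_m\quad(i\le m),\qquad\text{hence}\quad\|\theta_ju\|_m\le C\|u\|_m .
\]
Choose a smooth kernel $\kappa$ supported in $\{|y|\le1/2\}$, with integral $1$ and vanishing moments of orders $1,\dots,k$. For $\rho(x)>\varepsilon$ put
\[
S_ju(x)=\int\kappa(y)\,(\theta_ju)(x+\varepsilon y)\,dy .
\]
This vanishes for $\rho(x)<3\varepsilon/2$, and we extend it by zero. The estimates now follow from the usual ones for the mollification of $\theta_ju$: put $i-m$ derivatives on the kernel for \eqref{eq:S1}, and use Taylor's formula and the moment conditions for \eqref{eq:S2}.
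\end{proof}

Let $\Delta_j=S_{j+1}-S_j$. To keep track of powers of $2^j$, let $\A^n_m$ be the Banach space of sequences $(u_j)_{j\ge0}$ in $C^n$ such that
\[
\|u_j\|_i\le K\,2^{j(i-m)}\qquad(0\le i\le n,\ j\ge0),
\]
normed by the least such $K$. Thus $u_j$ has size $2^{-jm}$ and each derivative costs a factor $2^j$. These spaces decrease as $m$ or $n$ increases. By the Leibniz rule, summation of geometric series and Lemma~\ref{lem:smooth}, the following operations are bounded:
\begin{itemize}
\item[(a)] the termwise product $\A^n_m\times\A^n_{m'}\to\A^n_{m+m'}$ and derivative $\A^{n+1}_{m+1}\to\A^n_m$;
\item[(b)] the sum $\A^m_{m+1}\to C^m$, and the partial sums $(u_j)\mapsto(\sum_{\nu<j}u_\nu)$ from $\A^n_1$ to $\A^n_0$;
\item[(c)] $u\mapsto(\Delta_ju)$ from $C^m_0$ to $\A^n_m$ for $m\le k$, and $u\mapsto(DS_ju)$ from $C^1_0$ to $\A^n_0$.
\end{itemize}
We need one more fact: a rapidly converging sequence is close to the smoothings of its limit.

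\begin{lemma}\label{lem:limit}
Let $m\le\min(n,k)$. Let $u_j\in C^n_0$ be such that $(u_{j+1}-u_j)\in\A^n_{m+1}$, and let $u=\lim u_j$. Then $(u_j-S_ju)\in\A^n_m$, with norm at most $CK$, where $K=\|u_0\|_n+\|(u_{j+1}-u_j)\|_{\A^n_{m+1}}$.
\end{lemma}

\begin{proof}
By (b), $u\in C^m_0$ and $\|u\|_m\le CK$. For $i\le m$, combine \eqref{eq:S2} with
\[
\|u_j-u\|_i\le K\sum_{\nu\ge j}2^{\nu(i-m-1)}\le CK\,2^{j(i-m)}.
\]
For $m<i\le n$, combine \eqref{eq:S1} with
\[
\|u_j\|_i\le K+K\sum_{\nu<j}2^{\nu(i-m-1)}\le CK\,2^{j(i-m)}.\qedhere
\]
\end{proof}

\section{The perturbed geodesic flow}

Let $\mathcal P^k$ be the closure, in the space of functions on $M^*\times B$ with bounded continuous derivatives up to order $k$, of those which vanish over some neighborhood of $\Sigma$. Let $H=H_0+f$ with $f\in\mathcal P^k$.

Our unknown is a pair $w=(v,z)\in C^1_0$ with values in $\R^2\times\R$. It defines a parametrized surface $(\phi,p)$ in phase space by
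\[
\phi(x)=x+v(x),\qquad J=D\phi=I+Dv,\qquad p=\xi+J^{-T}\nabla z .
\]
We always assume $\|w\|_1$ so small that $|v|\le\rho/2$ (see \eqref{eq:flat}), $|Dv|\le1/2$ and $p\in B$. The \emph{error} of $w$ is the function with values in $\R^2\times\R$ given by
\[
E(w)=\Big(\xi-J^{-1}H_p(\phi,p),\ \ H(\phi,p)-\tfrac12|\xi|^2\Big).
\]
In particular
\begin{equation}\label{eq:E0}
E(0)=\big(-f_p(\cdot,\xi),\,f(\cdot,\xi)\big)\in C^{k-1}_0 .
\end{equation}

\begin{lemma}\label{lem:surface}
Let $w\in C^m_0$, $m\ge3$, and suppose that $E(w)=0$. Then $\phi$ extends to a $C^m$ diffeomorphism of $M$ which fixes $\Sigma$. The image of $(\phi,p)$ is a $C^{m-1}$ graph over $M$ in the level $\{H=|\xi|^2/2\}$, and $(\phi,p)$ conjugates the flow of $X$ to the flow of $H$ on this graph.
\end{lemma}

\begin{proof}
Extended by the identity on $\Sigma$, the map $\phi$ is homotopic to the identity of $M$ through $x+\tau v(x)$, so it has degree one. It maps $M^*$ to itself with $\det J>0$, so every point has exactly one preimage. The derivatives of $\phi^{-1}$ on $M^*$ are bounded up to order $m$. Hence $W=z\circ\phi^{-1}\in C^m_0$, and $p=\xi+\nabla W\circ\phi$.

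The equation $E(w)=0$ says that $X\phi=H_p(\phi,p)$ and $H(x,\xi+\nabla W(x))=|\xi|^2/2$. Differentiating the second identity gives $H_x+D^2W\,H_p=0$ on the graph of $\xi+\nabla W$. Thus $Xp=(D^2W\circ\phi)X\phi=-H_x(\phi,p)$, and both Hamilton equations hold.

It remains to check the regularity at a cone point, in a smooth coordinate $\zeta\in\mathbb C$ for which the flat coordinate is $\zeta^d$, $d\ge2$. By \eqref{eq:flat}, the $\zeta$-derivatives of order $i\le r$ of a function in $C^r_0$ are $O(|\zeta|^{dr-i})$. So $\nabla W$ is $C^{m-1}$ on $M$. Likewise $\phi(\zeta)=\zeta(1+v/\zeta^d)^{1/d}$, so the derivatives of order $i\le m$ of $\phi(\zeta)-\zeta$ are $O(|\zeta|^{d(m-1)+1-i})$ and tend to zero.
\end{proof}

The linearization of $E$ leads to the cohomological equation for $X$. We use two known facts about translation flows. The first is that, in all but countably many directions, every orbit of $X$ in $M^*$ is dense \cite{ZK75}, \cite{MT02}. The second concerns the weighted Sobolev spaces $H^m_\omega(M)$ of \cite{F97}. For integers $m\geq0$ their norm is the $L^2$ norm, for the flat area, of the flat derivatives of order at most $m$; the dual space is denoted $H^{-m}_\omega(M)$.

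\begin{theorem}[Forni; {\cite[Theorem A1]{F21}} with $s=7$, $r=2$]\label{thm:CE}
For $\xi\neq0$ in almost every direction there is a constant $C$ with the following property. If $F\in H^7_\omega(M)$ is annihilated by all $X$-invariant distributions in $H^{-7}_\omega(M)$, then $Xu=F$ has a solution $u\in H^2_\omega(M)$ with $\|u\|_{H^2_\omega}\le C\|F\|_{H^7_\omega}$.
\end{theorem}

From now on $\xi$ is such that both facts hold. Let $u\in C_c^\infty(M^*)$. The theorem applies to $F=Xu$. The space $H^2_\omega(M)$ embeds in $H^2(M)$ \cite[Lemma 2.11]{F21}, hence in the continuous functions. As orbits are dense, the solution given by the theorem differs from $u$ by a constant. We obtain the only small divisor estimate of this paper:
\begin{equation}\label{eq:osc}
\sup u-\inf u\le C\|Xu\|_7\qquad\text{for all }u\in C_c^\infty(M^*).
\end{equation}

\section{Linearization at dyadic scales}

For a vector field $b$ write $\partial_b=b\cdot\nabla$. For functions $\eta=(b,a)$ and $\eta'=(b',a')$ with values in $\R^2\times\R$, put
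\[
[\eta,\eta']=\partial_b\eta'-\partial_{b'}\eta .
\]
Let $A(w)=J^{-1}H_{pp}(\phi,p)J^{-T}$.

\begin{lemma}\label{lem:lin}
For $w$ and $\eta=(b,a)$ in $C_c^\infty(M^*)$,
\[
DE(w)(\eta+\partial_bw)=X\eta-\big(A(w)\nabla a,\,0\big)+[\eta,E(w)].
\]
\end{lemma}

\begin{proof}
Let $Y=J^{-1}H_p(\phi,p)$, so that the first component of $E$ is $\xi-Y$. The variation $(0,a)$ of $w$ changes only $p$, by $J^{-T}\nabla a$. It therefore changes $E$ by $(-A\nabla a,\partial_Ya)$.

The variation $(b,0)+\partial_bw$ is obtained by composing $\phi$ and $z$ with the flow $\psi_\tau$ of $b$. This replaces $(\phi,p)$ by $(\phi,p)\circ\psi_\tau$ and $Y$ by $(D\psi_\tau)^{-1}Y\circ\psi_\tau$. So it changes $E$ by $\partial_bE+(\partial_Yb,0)$.

The total is $\partial_Y\eta+\partial_bE-(A\nabla a,0)$, and $\partial_Y=X-\partial_{\xi-Y}$.
\end{proof}

Write $\widehat w=(w,Dw)$ for the $1$-jet of $w$. The error is a function of this jet: $E(w)(x)=\Phi(x,\widehat w(x))$. Let $\Phi'$ and $\Phi''$ be the derivatives of $\Phi$ in the jet variable. Like $A$, they are polynomials in $J^{-1}$, in $\nabla z$, and in the derivatives of $f$ of order at most $3$ evaluated at $(\phi,p)$. For the rest of the paper we set
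\[
\ell=k-22\ge20,\qquad n=k-5=\ell+17 .
\]

\begin{lemma}\label{lem:comp}
Let $\mathcal W$ be the Banach space of sequences $w_j\in C^{n+1}_0$ with $(\widehat w_j)\in\A^n_0$. The sequences $\Phi'(\cdot,\widehat w_j)$, $\Phi''(\cdot,\widehat w_j)$ and $A(w_j)$ belong to $\A^n_0$, and are $C^1$ functions of $(f,(w_j))$, near the origin of $\mathcal P^k\times\mathcal W$.
\end{lemma}

\begin{proof}
By (a), $\A^n_0$ is a Banach algebra. So the sequences $J_j^{-1}$ and $q_j=(v_j,J_j^{-T}\nabla z_j)$ depend smoothly on $(w_j)$. It remains to consider the sequence $F\langle q\rangle$ with terms $F((x,\xi)+q_j(x))$, where $F$ is a derivative of $f$ of order at most $3$, so that $\|F\|_{n+2}\le\|f\|_k$.

By the chain rule, a derivative of order $i\le n$ of the $j$-th term is a sum of derivatives of $F$ times products of derivatives of $q_j$ of total order at most $i$. Each such product is $O(2^{ij})$. Hence $\|F\langle q\rangle\|\le C\|F\|_n$, where unmarked norms are those of $\A^n_0$. The conditions $|v|\le\rho/2$ and $p\in B$ are convex, so we may apply this bound to $D^2F$ in Taylor's integral formula:
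\begin{align*}
\|F\langle q'\rangle-F\langle q\rangle-DF\langle q\rangle(q'-q)\|&\le C\|F\|_{n+2}\|q'-q\|^2,\\
\|DF\langle q'\rangle-DF\langle q\rangle\|&\le C\|F\|_{n+2}\|q'-q\|.
\end{align*}
Since $F\langle q\rangle$ is linear in $F$, the $C^1$ dependence follows.
\end{proof}

We now prove \eqref{eq:main}. The new unknown $\eta=(b,a)$ and the remainder will lie, respectively, in
\[
\mathcal Y=C^{\ell}_0\times C^{\ell+9}_0\qquad\text{and}\qquad\mathcal Z=C^{\ell+7}_0\times C^{\ell+16}_0 .
\]
In both spaces the first factor is $\R^2$-valued and the second is scalar.

\begin{proposition}\label{prop:main}
Near the origin of $\mathcal P^k\times\mathcal Y$ there are $C^1$ maps $w=w(\eta)\in C^{\ell-1}_0$ and $R=R(f,\eta)\in\mathcal Z$, vanishing at the origin, such that $E=E(w)$ belongs to $C^0_0$ and satisfies \eqref{eq:main}. Moreover,
\begin{equation}\label{eq:DR}
DR(0,0)(f,\eta)=\big(-f_p(\cdot,\xi)-\nabla a,\ f(\cdot,\xi)\big).
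\end{equation}
\end{proposition}

\begin{proof}
In this proof, $u_j\in\A^r_m$ means that the sequence $(u_j)$ is a $C^1$ function of $(f,\eta)$ near the origin, with values in $\A^r_m$. The $C^1$ dependence requires no separate argument, since we use only Lemma~\ref{lem:comp} and bounded linear or bilinear operations (Lemma~\ref{lem:limit} is one of them). We omit $r$ when it is arbitrary.

\smallskip
\emph{Step 1: the change of unknown.} Let $\eta_j=(b_j,a_j)=\Delta_j\eta$. By (c), $\eta_j\in\A_\ell$ and $a_j\in\A_{\ell+9}$. By (a)--(c), the operator $w\mapsto\sum_j\partial_{b_j}S_jw$ on $C^{\ell-1}_0$ has norm at most $C\|b\|_\ell$. For small $\eta$, the linear equation
\[
w=\eta+\sum_j\partial_{b_j}S_jw
\]
is therefore solved by a Neumann series, and $w$ depends smoothly on $\eta$. Put
\[
d_j=\eta_j+\partial_{b_j}S_jw\in\A_\ell,\qquad w_j=\sum_{\nu<j}d_\nu .
\]
These functions are smooth with compact support, $w_0=0$, and $w_j\to w$ in $C^{\ell-1}$. By (a), (b) and Lemma~\ref{lem:limit},
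\begin{equation}\label{eq:w}
\widehat d_j\in\A_{\ell-1},\qquad\widehat w_j\in\A_0,\qquad w_j-S_jw\in\A_{\ell-1}.
\end{equation}

\emph{Step 2: the errors.} Let $E_j=E(w_j)$. By Lemma~\ref{lem:comp}, applied to $w_j+\tau d_j$,
\[
E_{j+1}-E_j=\int_0^1\Phi'(\cdot,\widehat w_j+\tau\widehat d_j)\,\widehat d_j\,d\tau\in\A^n_{\ell-1}.
\]
These differences have compact support, so $E_j\in C^n_0$ by \eqref{eq:E0}. The limit of $E_j$ is $E$, so $E\in C^0_0$ and, by Lemma~\ref{lem:limit},
\begin{equation}\label{eq:E}
E_j-S_jE\in\A^n_{\ell-2}.
\end{equation}

\emph{Step 3: telescoping.} We have $d_j=(\eta_j+\partial_{b_j}w_j)-\partial_{b_j}(w_j-S_jw)$. Taylor's formula and Lemma~\ref{lem:lin} then give
\begin{equation}\label{eq:step}
E_{j+1}-E_j=X\eta_j-\big(A(w_j)\nabla a_j,0\big)+[\eta_j,S_jE]+Q_j,
\end{equation}
where
\begin{align*}
Q_j={}&\int_0^1(1-\tau)\,\Phi''(\cdot,\widehat w_j+\tau\widehat d_j)(\widehat d_j,\widehat d_j)\,d\tau\\
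&-DE(w_j)\big(\partial_{b_j}(w_j-S_jw)\big)+[\eta_j,E_j-S_jE].
\end{align*}
Note that $DE(w_j)u=\Phi'(\cdot,\widehat w_j)\widehat u$. By \eqref{eq:w}, \eqref{eq:E} and Lemma~\ref{lem:comp}, the three terms of $Q_j$ belong to $\A^n_{2\ell-2}$, $\A^n_{2\ell-3}$ and $\A^{n-1}_{2\ell-3}$, respectively. Since $2\ell-3\ge\ell+17$ and $\nabla a_j\in\A_{\ell+8}$, we have
\[
Q_j\in\A^{\ell+16}_{\ell+17},\qquad A(w_j)\nabla a_j\in\A^n_{\ell+8}.
\]
The terms of both sequences have compact support. By (b),
\[
R=E(0)-\sum_j\big(A(w_j)\nabla a_j,0\big)+\sum_jQ_j
\]
is a $C^1$ map into $\mathcal Z$, and the sum of \eqref{eq:step} over $j$ is \eqref{eq:main}.

Finally, each term of $Q_j$ has two factors which vanish at the origin, so its differential vanishes there. At the origin we also have $A(w_j)=I$ and $a_j=0$. Together with \eqref{eq:E0}, this gives \eqref{eq:DR}.
\end{proof}

\section{Solution of the cohomological equation}

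We deduce from \eqref{eq:osc} that $X$ has a right inverse on the spaces $C^m_0$, up to finitely many counter-terms. These can be supported in any given non-empty open set $V\subset M^*$. Let $\beta=\dim H^1(M^*,\R)$, so that $2\le\beta\le2g+\#\Sigma$.

\begin{lemma}\label{lem:green}
For every $m\ge8$ there are a subspace $\Lambda\subset C_c^\infty(V)$ of dimension at most $(m+5)\beta$, a bounded projection $\Pi$ of $C^m_0$ onto $\Lambda$, and a bounded operator $G:C^m_0\to C^{m-7}_0$, such that
\[
XG=I-\Pi,\qquad G|_\Lambda=0 .
\]
\end{lemma}

\begin{proof}
Fix $x_0\in M$, with $x_0\in\Sigma$ if $\Sigma\ne\emptyset$. Every element of $XC_c^\infty(M^*)$ can be written as $Xu$ with $u\in C_c^\infty(M^*)$ and $u(x_0)=0$. Each derivative of $u$ of positive order has zero mean, so it too vanishes somewhere. Since $X$ commutes with derivatives, \eqref{eq:osc} gives $\|u\|_{m-7}\le C\|Xu\|_m$. Thus $Xu\mapsto u$ extends to a bounded right inverse $G:N\to C^{m-7}_0$ of $X$, where $N$ is the closure of $XC_c^\infty(M^*)$ in $C^m_0$.

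To bound the codimension of $N$, let $\mathcal I_r$ be the space of $X$-invariant distributions in $H^r_{\rm loc}(M^*)$. By the Sobolev embedding, the annihilator of $N$ is a subspace of $\mathcal I_{-m-2}$. The elements of $\mathcal I_2$ are continuous, hence constant. Rotate the translation charts $(x_1,x_2)$ so that $X=|\xi|\partial_1$. For $T\in\mathcal I_r$ the current $T\,dx_2$ is closed, so by de Rham's theorem it has a class in $H^1(M^*,\R)$. If this class is zero, there is a distribution $T'$ with $\partial_1T'=0$ and $\partial_2T'=T$, and these equations imply $T'\in\mathcal I_{r+1}$. Hence $\dim\mathcal I_r\le\beta+\dim\mathcal I_{r+1}$, and
\[
\operatorname{codim}N\le1+(m+4)\beta\le(m+5)\beta .
\]

The support of an invariant distribution is a union of orbits, and all orbits are dense. So no non-zero functional on $C^m_0/N$ vanishes on $C_c^\infty(V)$, and $N$ has a complement $\Lambda\subset C_c^\infty(V)$. Let $\Pi$ be the projection onto $\Lambda$ along $N$, and extend $G$ by zero on $\Lambda$.
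\end{proof}

We apply the lemma to each of the three scalar components of $\mathcal Z$, keeping the same letters. This gives $G:\mathcal Z\to\mathcal Y$ and $\Pi:\mathcal Z\to\Lambda$, where $\Lambda\subset C_c^\infty(V,\R^2\times\R)$ and
\begin{equation}\label{eq:dim}
\dim\Lambda\le(3\ell+45)\beta\le3k\,(2g+\#\Sigma).
\end{equation}

\section{Conclusion and open questions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lfloor s\rfloor-3\ge42$ and $V=M\setminus\overline U$. Flat and ordinary derivatives are comparable outside $U$. By the Sobolev embedding in dimension four, the space of perturbations in the theorem therefore embeds continuously in $\mathcal P^k$.

Consider the equation
\[
\eta+GR(f,\eta)=0,\qquad(f,\eta)\in\mathcal P^k\times\mathcal Y .
\]
Its left side is a $C^1$ map into $\mathcal Y$ which vanishes at the origin. By \eqref{eq:DR}, its differential in $\eta$ at the origin is $(b,a)\mapsto(b-G\nabla a,\,a)$, which is invertible. The implicit function theorem gives a $C^1$ solution $\eta=\eta(f)$ for small $f$, with $\eta(0)=0$. We define the obstruction map
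\[
P(f)=\Pi R(f,\eta(f))\in\Lambda .
\]
It is $C^1$, it vanishes at $0$, and $X\eta+R=P(f)$ because $XG=I-\Pi$.

\smallskip
Suppose that $f$ is small and $P(f)=0$. Then \eqref{eq:main} reads $E=\sum_j[\Delta_j\eta,S_jE]$. By (c) and \eqref{eq:S1},
\[
\|E\|_0\le C\sum_j\|\Delta_j\eta\|_1\|S_jE\|_1\le C\sum_j2^{j(2-\ell)}\|\eta\|_\ell\|E\|_0\le\tfrac12\|E\|_0 .
\]
So $E=0$. Lemma~\ref{lem:surface}, with $m=\ell-1$, gives the invariant graph and the conjugacy. Both are of class $C^{\ell-2}$ on $M$, and $\ell-2=\lfloor s\rfloor-27>s-28$. Hence they are of class $H^t(M)$ for $t\le s-28$.

\smallskip
It remains to show that $P$ is a submersion at $0$. Given $\chi=(\chi_1,\chi_2)\in\Lambda$, let
\[
f_\chi(x,p)=\sigma(p)\big(\chi_2(x)-\chi_1(x)\cdot(p-\xi)\big),
\]
where $\sigma\in C_c^\infty(B)$ equals $1$ near $\xi$. Then $f_\chi\in C_c^\infty(V\times B)$ is an admissible perturbation, and $D_fR(0,0)f_\chi=\chi$ by \eqref{eq:DR}. Since $G\chi=0$, we get $D\eta(0)f_\chi=0$, and therefore $DP(0)f_\chi=\Pi\chi=\chi$. Thus the admissible Hamiltonians $H_0+f$ with $f$ small and $P(f)=0$ form a $C^1$ submanifold $\mathcal H_s(\xi)$ of codimension $\dim\Lambda$. The bound on $h_s$ follows from \eqref{eq:dim}.
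\end{proof}

\begin{remark}\label{rem:U}
The map $P$ is defined on a neighborhood of $0$ in $\mathcal P^k$. The theorem therefore holds in any Banach space of perturbations which embeds continuously in $\mathcal P^k$ and contains $C_c^\infty(V\times B)$ for some non-empty open set $V\subset M^*$. One example is $\mathcal P^k$ itself. Another is the closure of the perturbations vanishing near $\Sigma$ in the weighted Sobolev norm of order $s$, defined by flat derivatives. Here the embedding holds because every point of $M^*$ is the vertex of a flat sector of fixed size. In both examples the smallness condition does not depend on the neighborhood of $\Sigma$ over which $H=H_0$.
\end{remark}

We have fixed the energy and the cohomology class of the invariant graph, and we have required $w$ to vanish to high order at $\Sigma$. So $\mathcal H_s(\xi)$ need not contain every nearby Hamiltonian which has such a surface. The neighborhood given by the implicit function theorem also depends on $s$. This suggests two questions.

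\begin{question}
What are the smallest loss of derivatives and the smallest codimension for which Theorem~\ref{thm:main} holds? For typical interval exchanges, the codimension of the local conjugacy class is computed in \cite{MMY12}.
\end{question}

\begin{question}
Is there a version of Theorem~\ref{thm:main} for $C^\infty$ invariant surfaces, with countably many independent obstructions defined on a single neighborhood of $H_0$?
\end{question}

\end{document}
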